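\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Young Measures Generated by Ideal Fluid Flows\\ that Obey Newton's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sz\'ekelyhidi and Wiedemann proved that every measure-valued solution of the incompressible Euler equations with bounded energy is generated by weak solutions. We show, in every dimension $d\geq2$, that it is generated by solutions of a much more restrictive kind. Their velocity is bounded, their pressure is continuous with locally integrable gradient, and the law $Dv/Dt=-\nabla p$ holds together with its chain rule for every smooth function of the velocity. These solutions conserve energy locally, yet they are non-unique for a dense set of initial data. If the pressures are required to converge uniformly and in $W^{1,1}$ to a Lipschitz function, then the Young measures generated locally by bounded sequences are exactly the solutions of Brenier's kinetic Euler equation.
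\end{abstract}

\section{Introduction}

We consider the incompressible Euler equations
\begin{equation*}
\partial_tv+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0
\end{equation*}
on $\R^d\times[0,T]$, where $d\geq2$ and $0<T<\infty$. They express Newton's law: each fluid particle has acceleration $-\nabla p$. By the chain rule, a classical solution satisfies
\begin{equation}\label{chain}
\partial_t\beta(v)+\dv\bigl(\beta(v)v\bigr)+\nabla\beta(v)\cdot\nabla p=0
\end{equation}
for every $\beta\in C^\infty(\R^d)$. The notion of weak solution retains \eqref{chain} only for affine $\beta$. The choice $\beta(\xi)=\frac12|\xi|^2$ gives the local energy equality.

DiPerna and Majda \cite{DM} introduced measure-valued solutions to describe the oscillations and concentrations in sequences of Euler flows. Using the convex integration method of \cite{DLS1,DLS2}, Sz\'ekelyhidi and Wiedemann \cite{SW} showed that every measure-valued solution with bounded energy comes from a sequence of weak solutions. They contrasted this with conservation laws in one space dimension, where entropy relations lead to compensated compactness. One may ask whether the relations \eqref{chain} have a similar effect. We show that they do not, even if all of them are imposed at once.

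\begin{defn}\label{d:ren}
A pair $(v,p)$ is a \emph{renormalised solution} in an open set $\Omega\subset\R^{d+1}$ if $v\in L^\infty(\Omega)$, $p\in C(\Omega)\cap W^{1,1}_{loc}(\Omega)$, and \eqref{chain} holds in the sense of distributions for every $\beta\in C^\infty(\R^d)$. For a renormalised solution \emph{on} $\R^d\times[0,T]$ we require in addition that $v\in C([0,T];L^2)$ and $\nabla_{x,t}\,p\in C([0,T];L^1_{loc})$.
\end{defn}

The name follows \cite{DL}. Note that we renormalise the velocity and not the vorticity. The definition says that $f=\delta_{v(x,t)}$ solves the kinetic Euler equation of Brenier (see \cite{Br89,Br99,BM}),
\begin{equation}\label{kinetic}
\partial_tf+\xi\cdot\nabla_xf-\nabla p\cdot\nabla_\xi f=0,\qquad\int f\,d\xi=1.
\end{equation}
Through the superposition principle \cite{ST}, this is the Eulerian way of saying that the fluid is made up of paths with $\dot\gamma=v(\gamma,t)$ and $\ddot\gamma=-\nabla p(\gamma,t)$. We shall not use this interpretation. Our main result is as follows; the terminology is recalled in Section \ref{s:mvs}.

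\begin{thm}\label{t:main}
A Young measure $(\nu,\lambda,\nu^\infty)$ with parameters in $\R^d\times[0,T]$ is a measure-valued solution with bounded energy if and only if it is generated by a sequence $(v_n)$ of renormalised solutions on $\R^d\times[0,T]$ whose kinetic energies are constant in time and bounded in $n$.
\end{thm}

The initial data can be controlled as in \cite{SW}.

\begin{thm}\label{t:adm}
If $(\nu,\lambda,\nu^\infty)$ is admissible with initial datum $v_0$, then the sequence in Theorem \ref{t:main} can be chosen with $\|v_n(\cdot,0)-v_0\|_{L^2}<\frac1n$.
\end{thm}

Since the $v_n$ conserve energy, any energy lost by the measure-valued solution escapes to spatial infinity as $n\to\infty$. The proof also shows that Newton's law does not restore uniqueness.

\begin{cor}\label{c:wild}
For an $L^2$-dense set of solenoidal initial data there are infinitely many renormalised solutions on $\R^d\times[0,T]$ with constant energy.
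\end{cor}

Theorem \ref{t:main} does not bound $v_n$ in $L^\infty$, or $\nabla p_n$ in $L^1$, uniformly in $n$. The next result determines what can be generated when velocity and pressure are kept under control. For a Young measure $\nu$ with bounded support, let $v$, $S$ and $m$ be the averages of $\xi$, $\xi\otimes\xi$ and $\frac12|\xi|^2\xi$. The averaged balance laws of mass, momentum and energy are
\begin{equation}\label{moments}
\dv v=0,\qquad\partial_tv+\dv S+\nabla p=0,\qquad\tfrac12\partial_t\tr S+\dv(m+pv)=0.
\end{equation}

\begin{thm}\label{t:kin}
Let $\nu$ be a classical Young measure on an open set $\Omega\subset\R^{d+1}$, supported in a fixed ball, and let $p\in C(\Omega)$.
\begin{enumerate}
\item[a)] The equations \eqref{moments} hold if and only if in every open $\Omega'\Subset\Omega$ there are renormalised solutions $(v_n,p_n)$ such that $(v_n)$ is uniformly bounded and generates $\nu$, and $p_n\to p$ uniformly.
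\item[b)] Let $p$ be locally Lipschitz. Then $(\nu,p)$ solves \eqref{kinetic} if and only if these solutions can be chosen such that also $p_n\to p$ in $W^{1,1}(\Omega')$.
\end{enumerate}
\end{thm}

Thus the averaged equations and Brenier's equation describe the closures of one class of exact solutions in two different topologies. The closures differ: if $e(t)$ is a rotating unit vector, then $\nu=\frac12(\delta_{e(t)}+\delta_{-e(t)})$ and $p=0$ satisfy \eqref{moments} but not \eqref{kinetic}.

Work since \cite{SW} has gone in three main directions. The first is H\"older regularity up to the Onsager exponent \cite{Is18,BDSV}, including the density of wild initial data \cite{DS,DRS}. The second is to fix the initial datum. On the torus, Demmel and Wiedemann \cite{DW} obtained admissible solutions for all $L^2$ data, and Armegioiu \cite{Ar} prescribed the first two moments of the Young measure without changing the datum. The third, which is closest to this paper, is the local energy equality or inequality \cite{DLS2,Is22,DK,GKN}. In particular, Gebhard and Kolumb\'an \cite{GK} proved that wild data for bounded locally dissipative solutions are $L^2$-dense on $\mathbb T^2$. These works impose \eqref{chain} at most for $\beta$ in the span of $1$, $\xi$ and $|\xi|^2$. Brenier's generalised flows, on the other hand, allow many velocities at one point, and so need not be weak solutions. We know of no earlier convex integration scheme that yields renormalised solutions.

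One would most like to have Theorem \ref{t:main} with smooth solutions, and we do not prove this. Nor do we obtain an exponent greater than one for $\nabla p$, or uniqueness of the particle paths.

We use several known ideas. Localising plane waves by potentials goes back to \cite{DLS1}. The inductive splitting of discrete measures is in the spirit of \cite{SW}, and we obtain strong convergence from fast weak convergence as in \cite{MS}. Our thin jets are related to the Mikado flows of \cite{DS}, and binary collisions are borrowed from Boltzmann's theory. What is new is to measure the error in \eqref{kinetic} in a transport norm, and to remove it by a pressure whose gradient is proportional to that norm.

Section \ref{s:prelim} fixes the notation and introduces our subsolutions. In Section \ref{s:exact} we reduce the construction to a perturbation statement, which is proved in Sections \ref{s:waves}--\ref{s:step}. The theorems are deduced in Section \ref{s:end}.

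\section{Preliminaries}\label{s:prelim}

\subsection{Basic Notation}

We write $X=(x,t)$, $\nabla=\nabla_x$, and $\xi$ for the velocity variable. $B_r$ is the open ball of radius $r$ about the origin. The total variation of a measure $\mu$ is $|\mu|$, and integrable functions of $\xi$ are identified with measures. For a compactly supported distribution $D$ on $\R^d_\xi$ we set
\[
\|D\|=\sup\{\langle D,\beta\rangle:\ \beta\in C^\infty(\R^d),\ |\beta|\leq1,\ |\nabla\beta|\leq1\}.
\]
Then $\|\mu\|\leq|\mu|$, $\|k\cdot\nabla_\xi\mu\|\leq|k||\mu|$ and $\|D*\mu\|\leq|\mu|\|D\|$. Constants $C$ depend only on $d$ and on a bound $M$ for the velocities. For example, $\|\xi_iD\|\leq C\|D\|$.

All estimates will be uniform in time. For $E\subset\R^{d+1}$ let $E_t=\{x:(x,t)\in E\}$ and $\mm(E)=\sup_t|E_t|$. A relation involving $\int_{E_t}$ is meant for every $t$. A \emph{cell} is a bounded open set $Q$ with $\mm(\partial Q)=0$. We fix an orthonormal basis of $\R^{d+1}$ none of whose vectors is parallel to the time axis. \emph{Cubes} are open and aligned with this basis, so they are cells. We use two facts about a cell $Q$.
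\begin{enumerate}
\item[(C1)] There are finitely many disjoint, arbitrarily small cubes, compactly contained in $Q$, whose complement in $Q$ has arbitrarily small $\mm$.
\item[(C2)] Let $k\in\R^d$ be a unit vector and let $\phi(X)$ be smooth with $k\cdot\nabla\phi=1$. If $F$ is bounded, measurable and $1$-periodic and $\Phi\in C(\overline Q)$, then
\[
\int_{Q_t}\Phi\,F(N\phi)\to\int_0^1F\int_{Q_t}\Phi\qquad\text{as }N\to\infty,
\]
uniformly in $t$ and for $\Phi$ in compact subsets of $C(\overline Q)$.
\end{enumerate}
For (C1), the slices of the closed $r$-neighbourhood of $\partial Q$ have a measure which is upper semicontinuous in $t$ and decreases to zero with $r$. By Dini's theorem it does so uniformly. For (C2), use (C1) to reduce to $\Phi\in C_c^\infty(Q)$ and integrate along lines parallel to $k$.

\subsection{Measure-Valued Solutions}\label{s:mvs}

A \emph{Young measure} $(\nu,\lambda,\nu^\infty)$ consists of a measurable family of probability measures $\nu_X$ on $\R^d$, a finite measure $\lambda\geq0$ on $\R^d\times[0,T]$, and a $\lambda$-measurable family of probability measures $\nu^\infty_X$ on $S^{d-1}$. It is \emph{classical} if $\lambda=0$. A sequence $(v_n)$ \emph{generates} it if
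\[
\beta(v_n)\,dX\stackrel*\rightharpoonup\langle\nu,\beta\rangle\,dX+\langle\nu^\infty,\beta^\infty\rangle\,\lambda
\]
against compactly supported test functions, for each continuous $\beta$ such that $r^{-2}\beta(r\,\cdot)$ converges uniformly on $S^{d-1}$ to some $\beta^\infty$ as $r\to\infty$. This property is unaffected by perturbations of $v_n$ which tend to zero in $L^2_{loc}$ \cite[Proposition 5]{SW}.

The Young measure is a \emph{measure-valued solution} if $\bar v=\langle\nu,\xi\rangle$ is solenoidal and
\[
\partial_t\bar v+\dv\bigl(\langle\nu,\xi\otimes\xi\rangle+\langle\nu^\infty,\xi\otimes\xi\rangle\lambda\bigr)
\]
annihilates all solenoidal test fields. It has \emph{bounded energy} if $\lambda=\lambda_t\otimes dt$ and $E(t)=\frac12\int\langle\nu,|\xi|^2\rangle dx+\frac12\lambda_t(\R^d)$ is essentially bounded. It is \emph{admissible} with initial datum $v_0$ if moreover $\bar v(0)=v_0$ and $E(t)\leq\frac12\|v_0\|_{L^2}^2$ for a.e.\ $t$. Every solenoidal $v_0\in L^2$ has an admissible measure-valued solution \cite{DM,BDS}.

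\begin{thm}[Theorems 1 and 2 in \cite{SW}]\label{t:SW}
A Young measure is a measure-valued solution with bounded energy if and only if it is generated by weak solutions $v^n$ bounded in $C([0,T];L^2_w)$. If it is admissible with initial datum $v_0$, one can arrange that $v^n(0)\to v_0$ in $L^2$ and $\|v^n(t)\|_{L^2}\leq\|v^n(0)\|_{L^2}$ for all $t$.
\end{thm}

\subsection{Subsolutions}\label{s:sub}

A \emph{field} is a map $X\mapsto f(X)$ into the signed measures on $\R^d$ such that $\langle f,\beta\rangle$ is smooth for every smooth $\beta$, and such that $\supp f$, $|f|$ and $\|\nabla_Xf\|$ are locally bounded. Let $L=\partial_t+\xi\cdot\nabla$. For smooth $p$, the \emph{defect} of $(f,p)$ is
\[
\D(f,p)=Lf-\nabla p\cdot\nabla_\xi f.
\]
A distribution in $\xi$ is \emph{conservative} if it annihilates $1$, $\xi_1,\dots,\xi_d$ and $|\xi|^2$. We collect the moments of $f$ in
\[
z(f)=\bigl(\langle f,1\rangle,v,S,m\bigr)=\bigl\langle f,\,(1,\ \xi,\ \xi\otimes\xi,\ \tfrac12|\xi|^2\xi)\bigr\rangle.
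\]
If $\langle f,1\rangle=1$, then $\D(f,p)$ is conservative precisely when \eqref{moments} holds.

\begin{defn}
Let $M\geq4$. A pair $(f,p)$ is a \emph{subsolution with bound $M$} if $f$ is a field of probability measures, $p$ is smooth, $\D(f,p)$ is conservative, and for $X$ in any compact set we have $\supp f\subset B_{M'}$ and $f\geq c\mathbf 1_{B_1}$ with some $M'<M$ and $c>0$.
\end{defn}

A subsolution differs from a renormalised solution in two respects: it has a defect, and it has a variance $\var f=\langle f,|\xi-v|^2\rangle$. We shall remove both.

Fix a linear map $z\mapsto\psi[z]\in C_c^\infty(B_{1/2})$ with $z(\psi[z])=z$. It exists because the polynomials involved are linearly independent. Put
\[
g^\sharp=g-\psi[z(g)],\qquad\text{so that }z(g^\sharp)=0.
\]
Adding a field with $z=0$ does not affect \eqref{moments}.

For small $y\in\R^d$, let $\gamma_{\varrho,y}$ be the image under $\xi\mapsto\varrho\xi$ of the uniform probability measure on $B_1$ plus $\psi[(0,0,0,y)]$. This is a probability density bounded below on $B_\varrho$, and
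\begin{equation}\label{gamma}
z(\gamma_{\varrho,y})=\bigl(1,\ 0,\ \tfrac{\varrho^2}{d+2}I_d,\ \varrho^3y\bigr).
\end{equation}

We measure weak closeness by
\[
[g]=\sup_t\sup_\Phi\int\langle g(x,t),\Phi(x,\cdot)\rangle\,dx,
\]
where $\Phi(x,\xi)$ is $1$-Lipschitz and $|\Phi|\leq1$.

For $\zeta,a\in\R^d$, the \emph{change of frame}
\[
(x,\xi,p)\mapsto\bigl(x-\zeta t+\tfrac12at^2,\ \xi-\zeta+at,\ p-a\cdot x\bigr)
\]
commutes with $\D$. At each time it is a translation in $(x,\xi)$. Hence it preserves cells, conservativity, $\|\cdot\|$ and $[\cdot]$.

\section{Proof of Theorems \ref{t:main}, \ref{t:adm} and \ref{t:kin}}

\subsection{From Subsolutions to Exact Solutions}\label{s:exact}

The core of the paper is the following statement. It is essential that $C$ does not depend on the lower bound $c$ in the definition of a subsolution.

\begin{prop}\label{p:step}
Let $(f,p)$ be a subsolution with bound $M$ near the closure of a cube $U$, and let $\eps>0$. There is a subsolution $(f',p')$ with bound $M$, equal to $(f,p)$ outside a compact subset of $U$, such that
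\begin{gather*}
\int_{U_t}\bigl(\|\D(f',p')\|+\var f'\bigr)\leq\eps,\qquad[f'-f]+\sup|p'-p|\leq\eps,\\
\int_{U_t}|\nabla_X(p'-p)|\leq C\int_{U_t}\|\D(f,p)\|+\eps.
\end{gather*}
\end{prop}

We postpone the proof and first iterate the statement.

\begin{prop}\label{p:exact}
Under the same hypotheses there are $v:U\to\overline{B_M}$ and a continuous function $\pi$ vanishing outside $U$, with $\mathbf 1_Uv\in C(\R;L^2)$ and $\nabla_X\pi\in C(\R;L^1)$, which have the following properties. Let $f'=\delta_v$ in $U$ and $f'=f$ elsewhere. Then
\begin{enumerate}
\item[a)] $\D(f',p+\pi)=\mathbf 1_{U^c}\D(f,p)$ in the sense of distributions;
\item[b)] $\int_{U_t}|v|^2=\int_{U_t}\langle f,|\xi|^2\rangle$;
\item[c)] $[f'-f]+\sup|\pi|\leq\eps$ and $\int_{U_t}|\nabla_X\pi|\leq C\int_{U_t}\|\D(f,p)\|+\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{p:step} repeatedly, with tolerances $\eps_n$ satisfying $(C+1)\sum\eps_n\leq\eps$. This gives subsolutions $(f_n,p_n)$ with barycentres $v_n$. The function $|\xi-v_n(X)|^2$ is Lipschitz on $U\times B_M$. So we can choose the later tolerances so small that
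\[
\int_{U_t}\langle f_j,|\xi-v_n|^2\rangle\leq2\eps_n\qquad\text{for all }j\geq n.
\]
By Jensen's inequality $\mathbf 1_Uv_n$ is Cauchy in $C(\R;L^2)$. Call the limit $\mathbf 1_Uv$. For smooth $\beta$ we then have $\langle f_n,\beta\rangle\to\beta(v)$ in $L^1(U_t)$, uniformly in $t$.

Since $\int_{U_t}|\nabla_X(p_{n+1}-p_n)|\leq C\eps_n+\eps_{n+1}$, the functions $p_n-p$ converge uniformly to some $\pi$, and their gradients converge in $C(\R;L^1)$. We can therefore pass to the limit in each term of $\D(f_n,p_n)$, which gives a). Part c) follows by summation.

Finally, by the last equation in \eqref{moments}, $\partial_t\langle f_n-f,|\xi|^2\rangle$ is the divergence of a vector field compactly supported in $U$. Hence $\int\langle f_n-f,|\xi|^2\rangle dx=0$ for all $t$, and b) follows.
\end{proof}

Perturbations in disjoint cubes do not interact. So if we apply Proposition \ref{p:exact} in each cube of a lattice, then by a) we get a renormalised solution in the interior of the union of the closed cubes.

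\subsection{Localised Plane Waves}\label{s:waves}

In Sections \ref{s:waves}--\ref{s:coll} we fix a cell $Q$ and a ball $B=B_{M'}$ with $3\leq M'\leq M$. All perturbations will be measures on $B$. We allow small violations of positivity and repair them at the end. A field $r$ is called \emph{$\eps$-negligible} if $-\Lambda\leq r\leq\Lambda$ for a field $\Lambda$ of nonnegative measures on $B$, defined on all of $\R^{d+1}$, with
\[
|\Lambda|+\|\nabla_X\Lambda\|\leq\eps.
\]

Let $k$ be a unit vector and $\partial_k=k\cdot\nabla$. Let $u(X)$ be a smooth solenoidal vector field with bounded derivatives and values in a compact subset of $B$, such that $\partial_ku=0$. Then $T_u=\partial_t+u\cdot\nabla$ commutes with $\partial_k$. Let $\phi$ be a smooth phase with
\[
\partial_k\phi=1,\qquad T_u\phi=0.
\]
A function depending on a large parameter $N$ has \emph{order $-j$} if it is a finite sum of terms $N^{-i}A(X)H(N\phi)$, where $i\geq j$, $A\in C_c^\infty(Q)$, and $H$ is smooth and $1$-periodic. A derivative raises the order by at most one, and $T_u$ does not raise it. If $H$ has mean zero, $H_j$ denotes its $j$-th periodic antiderivative with mean zero.

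For small $h>0$ and $i,j\in\{0,1,2,3\}$ put $V_j=T_u+jh\partial_k$ and $c_j=\prod_{i\neq j}(ih-jh)^{-1}$, and define
\[
\W_u\Psi=\sum_{j=0}^3c_j\Bigl(\prod_{i\neq j}V_i\,\Psi\Bigr)\delta_{u+jhk}.
\]

\begin{lem}\label{l:wave}
Let $\Psi$ have order $-3$.
\begin{enumerate}
\item[a)] $\langle\W_u\Psi,1\rangle=\partial_k^3\Psi$ and $\langle\W_u\Psi,\xi\rangle=u\,\partial_k^3\Psi-k\,T_u\partial_k^2\Psi$.
\item[b)] $\W_u\Psi-(\partial_k^3\Psi)\delta_u$ is $O(1/N)$-negligible.
\item[c)] $L\W_u\Psi=-T_uu\cdot\nabla_\xi\W_u\Psi+\mathcal R$, where $\mathcal R$ is conservative and $\|\mathcal R\|\leq Kh+O(1/N)$, with $K$ independent of $h$ and $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $c_j\prod_{i\neq j}(ih-r)$ form the Lagrange basis for the nodes $jh$, so they reproduce $1$ and $r$. Homogenise these two identities and substitute the commuting operators $-T_u$ and $\partial_k$. This gives a).

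For $j\neq0$ the coefficient of $\delta_{u+jhk}$ contains $V_0=T_u$. The coefficient of $\delta_u$ is $\partial_k^3\Psi$ plus terms containing $T_u$. All terms containing $T_u$ have order $-1$. So b) holds with $\Lambda$ a multiple of $N^{-1}\sum_j\delta_{u+jhk}$.

For any smooth function $a$ we have
\begin{equation}\label{stream}
L(a\,\delta_{u+jhk})=(V_ja)\,\delta_{u+jhk}-a\,T_uu\cdot\nabla_\xi\delta_{u+jhk}.
\end{equation}
Hence $\mathcal R=(V_0V_1V_2V_3\Psi)\sum_jc_j\delta_{u+jhk}$. The sum is a third difference, so it annihilates quadratic polynomials, and its norm is at most $Ch^{-2}$. The factor in front of it is $6h^3T_u\partial_k^3\Psi+O(1/N)$, and $T_u\partial_k^3\Psi$ has order $0$. This proves c).
\end{proof}

\subsection{Discrete Homogeneous Young Measures}\label{s:sort}

We now separate a constant mixture of finitely many streams into regions where only one stream is present. Each stream takes a prescribed part of the defect with it. No pressure is needed.

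\begin{lem}\label{l:sort}
Let $\xi_1,\dots,\xi_n\in B$, not necessarily distinct. Let $\theta_i\geq0$ with $\vartheta=\sum\theta_i>0$, and let $\Sigma_1,\dots,\Sigma_n$ be finitely supported conservative measures on $B$. For every $\eps>0$ there are $\gamma_i\in C_c^\infty(Q)$ with $\theta_i+\gamma_i\geq0$ and $\sum\gamma_i=0$, and a field $g$ compactly supported in $Q$, such that
\begin{enumerate}
\item[(i)] $\langle g,1\rangle=0$, $Lg$ is conservative, and $\|Lg-\sum\gamma_i\Sigma_i\|\leq\eps$;
\item[(ii)] $g-\sum\gamma_i\delta_{\xi_i}$ is $\eps$-negligible, and $[\gamma_i\delta_{\xi_i}]\leq\eps$ for each $i$;
\item[(iii)] apart from a set with $\mm\leq\eps$, $Q$ is a finite union of disjoint cubes, on each of which $\theta_i+\gamma_i\equiv\vartheta$ for one index $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of positive weights. If there is only one, take $g=0$ and use (C1).

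Otherwise, say $\theta_1,\theta_2>0$. Since $d\geq2$ there is a unit vector $k\perp\xi_1-\xi_2$. The phase $\phi=k\cdot(x-\xi_1t)$ is annihilated by both $T_{\xi_1}$ and $T_{\xi_2}$. Choose a smooth $1$-periodic $H$ with mean zero and values in $[-\theta_1,\theta_2]$, which equals one of the two endpoints outside two short intervals per period. Choose $A\in C_c^\infty(Q;[0,1])$ equal to one on a cell that nearly fills $Q$. Put $Y=AH(N\phi)$ and $\Psi=N^{-3}AH_3(N\phi)$.

Let $\Sigma=\sum_{r=1}^Rb_r\delta_{\zeta_r}$ be a small translate of $\Sigma_1-\Sigma_2$ for which all the numbers $\eta_r=T_{\zeta_r}\phi=k\cdot(\zeta_r-\xi_1)$ are nonzero. It is still conservative. Define
\[
\Theta=\frac{AH_{R+3}(N\phi)}{N^{R+3}\eta_1\cdots\eta_R},\qquad\Theta_r=b_r\prod_{r'\neq r}T_{\zeta_{r'}}\Theta,
\]
so that $\Theta_r$ has order $-4$, and set
\[
g^1=\W_{\xi_1}\Psi-\W_{\xi_2}\Psi+\sum_r\bigl((\partial_k^3\Theta_r)\delta_{\zeta_r}-\W_{\xi_1}\Theta_r\bigr).
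\]
By Lemma \ref{l:wave}, $\langle g^1,1\rangle=0$ and $g^1-Y(\delta_{\xi_1}-\delta_{\xi_2})$ is $O(1/N)$-negligible. Moreover,
\[
L\sum_r(\partial_k^3\Theta_r)\delta_{\zeta_r}=\Bigl(\partial_k^3\prod_rT_{\zeta_r}\Theta\Bigr)\Sigma=\bigl(Y+O(1/N)\bigr)\Sigma.
\]
Thus $Lg^1$ is conservative. Take the translation and $h$ small, and then $N$ large. Then $g^1$ satisfies (i) and (ii) with $\gamma_1=-\gamma_2=Y$ and with $\eps/2$ in place of $\eps$.

By (C2) and (C1) there are finitely many disjoint cubes, filling $Q$ up to a set with $\mm\leq\eps/2$, on each of which $Y\equiv-\theta_1$ or $Y\equiv\theta_2$. On each of them the new weights are constant, and one more of them vanishes. Apply the induction hypothesis in these cubes, with tolerances adding up to $\eps/2$, and add the results to $g^1$.
\end{proof}

\subsection{Collisions}\label{s:coll}

Let $e_1,e_2$ be orthonormal, let $c,\alpha>0$, and put $s=c\alpha$. The conservative measure
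\[
\Gamma=\delta_{\zeta+ce_1+se_2}+\delta_{\zeta-ce_1-se_2}-\delta_{\zeta+ce_1-se_2}-\delta_{\zeta-ce_1+se_2}
\]
is called a \emph{collision} with centre $\zeta$, angle $\alpha$ and size $s$, provided that $B$ contains its four atoms and the ball $\zeta+B_1$. Reversing $e_2$ turns $\Gamma$ into $-\Gamma$. We first decompose a general defect into collisions.

\begin{lem}\label{l:decomp}
Let $D\in C_c^\infty(B)$ be conservative and $\kappa>0$. There are finitely many collisions $\Gamma_i$, with angles at most $\kappa$ and sizes $s_i$, and numbers $\sigma_i>0$ such that
\[
\Bigl\|D-\sum\sigma_i\Gamma_i\Bigr\|\leq\kappa,\qquad\sum\sigma_is_i\leq C\|D\|.
\]
\end{lem}

\begin{proof}
Give the space of finite measures on $B$ the norm $\|\cdot\|$. Finitely supported measures are dense in it, so each continuous linear functional is integration against a Lipschitz function $\beta$. By the Hahn--Banach theorem it suffices to prove the following: if $|\langle\Gamma,\beta\rangle|\leq s$ for all collisions of angle at most $\kappa$, then $\langle D,\beta\rangle\leq C\|D\|$.

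Let $Z=\nabla\beta$, and let $\xi\in B$ and $\xi_*\in B_1$ be distinct points of differentiability. Their midpoint lies in $B_{M'-1}$. Taking $\zeta+ce_1=\xi$ and $\zeta-ce_1=\xi_*$ and letting $\alpha\to0$, we find
\begin{equation}\label{wedge}
|e\cdot(Z(\xi)-Z(\xi_*))|\leq\tfrac12\qquad\text{for all unit vectors }e\perp\xi-\xi_*.
\end{equation}
Fix points of differentiability $\xi_0,\xi_1,\xi_2\in B_1$ which form a triangle of inradius at least $\frac14$. We may subtract a linear combination of $1$, $\xi$ and $|\xi|^2$ from $\beta$. So we may assume $\beta(0)=0$, $Z(\xi_0)=0$ and $Z(\xi_1)\cdot(\xi_1-\xi_0)=0$. Then \eqref{wedge} gives $|Z(\xi_1)|\leq\frac12$.

Suppose that $Z$ is bounded at two vertices, and that $\xi$ has distance at least $\frac14$ from the line through them. Then \eqref{wedge} bounds the components of $Z(\xi)$ orthogonal to two directions whose angle has sine at least $1/C$. Hence $|Z(\xi)|\leq C$. This applies first to $\xi=\xi_2$, and then to almost every $\xi\in B$. Thus $|\beta|+|\nabla\beta|\leq C$ on $B$, and the claim follows.
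\end{proof}

The next lemma produces a collision by means of the pressure. Two dilute streams pass through fluid at rest and are bent in opposite directions. Each is concentrated on thin sheets, and a pressure drop across the sheets supplies the centripetal force. The two reaction forces on the resting fluid cancel.

\begin{lem}\label{l:coll}
Let $0<\kappa<\frac1{10}$ and $\sigma>0$, and let $\Gamma$ be a collision with centre $\zeta$, size $s$ and angle $\alpha\leq\kappa$. Let $f$ be a field of signed measures on $B_M$, defined near $\overline Q$. Suppose that $\langle f,1\rangle=1$, that $Lf$ is conservative, and that $|f-\delta_\zeta|\leq\kappa$ on $Q$.

Then for every $\eps>0$ there are a field $g$ and a smooth function $\pi$, both compactly supported in $Q$, such that $\langle g,1\rangle=0$, $\D(f+g,\pi)$ is conservative, and
\begin{enumerate}
\item[(i)] $\int_{Q_t}\|\D(f+g,\pi)-Lf+\sigma\Gamma\|\leq C\kappa\sigma s|Q_t|+\eps$;
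\item[(ii)] $\int_{Q_t}|\nabla_X\pi|\leq C\sigma s|Q_t|+\eps$, $\ |\pi|\leq\eps$, and $\int_{Q_t}|g|\leq\eps$;
\item[(iii)] $g+(1-\kappa)\delta_\zeta$ is nonnegative up to an $\eps$-negligible field.
\end{enumerate}
\end{lem}

\begin{proof}
After a change of frame and a rotation, $\zeta=0$ and $e_1,e_2$ are the first two coordinate vectors. Choose a cell $Q'\Subset Q$ with $\mm(Q\setminus Q')$ small, and $\chi\in C_c^\infty(Q;[0,1])$ equal to one on $Q'$. The parameters are chosen in the order $Q',\ell,h_+,N_+,h_-,N_-$. We write $o(1)$ for terms which can be made uniformly small in this way.

\step{Step 1. Two dilute streams.}
Fix smooth $1$-periodic functions $\omega$ and $\eta$ with $0\leq\omega\leq1$ and $|\eta|\leq1$, as follows. Within $[0,1]$, $\omega$ is supported in $[\frac18,\frac78]$ and equals $1$ on $[\frac14,\frac34]$. The function $\eta$ equals $-1$ on $[\frac1{16},\frac13]$, equals $1$ on $[\frac23,\frac{15}{16}]$, and is nondecreasing in between. From now on $\omega,\eta,\omega',\eta'$ are evaluated at $x_1/\ell$. Put
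\[
\theta=\frac{\sigma\ell}c,\qquad u_\pm=\pm ce_1+s\eta\,e_2,\qquad a=\frac{cs}\ell\,\omega\eta',
\]
with $\ell$ so small that $\theta\ll\kappa$. On $\supp\omega$ we have $T_{u_\pm}u_\pm=\pm ae_2$. Also
\begin{equation}\label{thetaa}
0\leq\theta a\leq C\sigma s,\qquad\text{and }\omega=1\text{ wherever }a\neq0.
\end{equation}
By \eqref{stream}, the field $G_0=\theta\omega(\delta_{u_+}+\delta_{u_-})$ satisfies
\[
LG_0=\sigma\omega'(\delta_{u_+}-\delta_{u_-})-\theta a\,\partial_{\xi_2}(\delta_{u_+}-\delta_{u_-}).
\]
The first term is supported on the four atoms of $\Gamma$, and its mean over a period is $-\sigma\Gamma$. These atoms have $\xi_1=\pm c$. Integrating in $x_1$, we find a periodic field $G_1(x_1)$ on the four atoms, with $G_1(0)=0$ and $|G_1|\leq C\theta$, such that
\begin{equation}\label{LG}
L(G_0+G_1)=-\sigma\Gamma-\theta a\,\partial_{\xi_2}(\delta_{u_+}-\delta_{u_-}).
\end{equation}

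The right-hand side is conservative, and here $L=\xi_1\partial_1$. So the moments of $G_0+G_1$ against $\xi_1$, $\xi_1\xi_j$ and $\xi_1|\xi|^2$ are constant. They vanish at $x_1=0$, and hence everywhere. Moments containing a factor $\xi_j$ with $j\geq3$ vanish trivially. The only components of $z$ left are those belonging to $1$, $\xi_2$, $\xi_2^2$ and $|\xi|^2\xi_2$. We cancel them by a field $G_2(x_1)$ on the four points $0,\pm\frac14e_2,\frac12e_2$. It satisfies $|G_2|\leq C\theta$ and $LG_2=0$.

Thus $G=G_0+G_1+G_2$ has $z(G)=0$, and $L(f+\chi G)$ is conservative. Up to $o(1)$, $L(\chi G)$ is $\chi$ times the right-hand side of \eqref{LG}. The field $\chi(G_1+G_2)$ is $C\theta$-negligible.

\step{Step 2. Concentrating one stream on sheets.}
Choose a smooth $1$-periodic $P$ with mean $\theta$ and $0\leq P\leq1-\kappa$, supported in one interval of length $2\theta$ per period, such that $\int_0^1P(1-P)\leq2\kappa\theta$. Then $H=P-\theta$ has mean zero, and
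\begin{equation}\label{profile}
\int_0^1|H|\leq2\theta,\qquad\int_0^1|\theta+H-H^2|\leq5\kappa\theta.
\end{equation}
The phases
\[
\phi_\pm=x_2\mp\alpha\int_0^{x_1}\eta(r/\ell)\,dr
\]
are annihilated by both $T_{u_\pm}$ and $T_0=\partial_t$. They satisfy $|\nabla_X\phi_\pm-e_2|\leq\kappa$. In this step we fix one sign and write $u=u_\pm$, $\phi=\phi_\pm$, $b=\pm c$ and $\tilde a=\pm a$.

Let $(\tilde f,q)$ be a pair with $\langle\tilde f,1\rangle=1$ and conservative defect, and put $v=\langle\tilde f,\xi\rangle$. Let $A\in C_c^\infty(Q;[0,1])$ be supported in $\supp\omega$, and assume that $|\tilde f-\delta_0|\leq C\kappa$ on $\supp A$. With $k=e_2$, define
\begin{gather*}
Y=AH(N\phi),\qquad\Phi=N^{-4}AH_4(N\phi),\qquad\Psi=\partial_2\Phi,\qquad W=\partial_2^2\Psi,\\
g^0=\W_u\Psi-\W_0\Psi,\qquad\tilde\pi=-\tilde aW.
\end{gather*}
Then $W=O(1/N)$ and $\nabla_XW=Y\nabla_X\phi+O(1/N)$. By Lemma \ref{l:wave} a),
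\[
\langle g^0,1\rangle=0,\qquad j:=\langle g^0,\xi\rangle=b(\partial_2W\,e_1-\partial_1W\,e_2).
\]
Adding $(g^0,\tilde\pi)$ to $(\tilde f,q)$ changes the defect by
\begin{equation}\label{change}
Lg^0-\nabla q\cdot\nabla_\xi g^0-\nabla\tilde\pi\cdot\nabla_\xi(\tilde f+g^0).
\end{equation}
By Lemma \ref{l:wave} c), $Lg^0$ equals $-\tilde a\,\partial_{\xi_2}\W_u\Psi$ up to a conservative term of norm $o(1)$. Therefore the moments of \eqref{change} against $1$, $\xi$ and $\frac12|\xi|^2$ are
\begin{equation}\label{mom}
0,\qquad\nabla\tilde\pi-\partial_2\tilde\pi\,e_2,\qquad-\tilde a(\partial_t+b\partial_1)W+\nabla q\cdot j+\dv(\tilde\pi v)+\nabla\tilde\pi\cdot j.
\end{equation}
Since $\tilde a$ depends only on $x_1$, we have $\nabla\tilde\pi\cdot j=-\partial_2(\frac b2W^2\partial_1\tilde a)$.

To cancel \eqref{mom}, write $\Delta'=\Delta-\partial_2^2$ and let $z'=(0,0,S',m')$, where
\[
S'_{i2}=S'_{2i}=\partial_i\partial_2(\tilde a\Psi)\quad(i\neq2),\qquad S'_{22}=-\Delta'(\tilde a\Psi),
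\]
the other entries of $S'$ vanish, and
\begin{align*}
m'={}&-\tilde\pi v+bW(\partial_2q\,e_1-\partial_1q\,e_2)\\
&+\Bigl(\tilde a(\partial_t+b\partial_1)\partial_2\Psi+\tfrac b2W^2\partial_1\tilde a+\tfrac12\partial_t\Delta'(\tilde a\Phi)\Bigr)e_2.
\end{align*}
Then $\dv S'$ and $\frac12\partial_t\tr S'+\dv m'$ are the negatives of the last two expressions in \eqref{mom}. So with $\tilde g=g^0+\psi[z']$, the defect $\D(\tilde f+\tilde g,q+\tilde\pi)$ is conservative.

We have $z'=O(1/N)$. Moreover $\partial_t\phi=0$, $|\partial_i\phi|\leq\kappa$ for $i\neq2$, and $|v|\leq C\kappa$ on $\supp A$. Hence
\[
|\nabla_Xz'|\leq C|Y|(\kappa a+|\nabla q|)+O(1/N).
\]
Next, $\tilde g-Y(\delta_u-\delta_0)$ is $O(1/N)$-negligible, and
\begin{equation}\label{gradpi}
\nabla_X\tilde\pi=-\tilde aY\nabla_X\phi+O(1/N).
\end{equation}
Consequently the principal part of \eqref{change} is
\[
-\tilde aY\partial_{\xi_2}\delta_u+\tilde aY\partial_{\xi_2}\bigl(\delta_0+Y(\delta_u-\delta_0)\bigr)=-\tilde a(Y-Y^2)\,\partial_{\xi_2}(\delta_u-\delta_0).
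\]
Collecting the errors, we obtain
\begin{multline}\label{sheet}
\bigl\|\D(\tilde f+\tilde g,q+\tilde\pi)-\D(\tilde f,q)+\tilde a(Y-Y^2)\,\partial_{\xi_2}(\delta_u-\delta_0)\bigr\|\\
\leq C|Y|(\kappa a+|\nabla q|)+o(1).
\end{multline}

\step{Step 3. Combining the two streams.}
Apply Step 2 with the sign $+$ to $(f+\chi G,0)$, with amplitude $A_+=\chi\omega$ and frequency $N_+$. Denote the resulting objects by $Y_+$, $g_+$ and $\pi_+$.

The second family of sheets must avoid the first. Let $\Xi$ be smooth and $1$-periodic with values in $[0,1]$. Let it vanish near $\supp P$ and equal one outside an interval of length $3\theta$ per period. Put
\[
A_-=A_+\,\Xi(N_+\phi_+).
\]
On $\supp A_-$ we have $|Y_+|\leq\theta$. Therefore $|f+\chi G+g_+-\delta_0|\leq C\kappa$ and $|\nabla\pi_+|\leq C\theta a+o(1)$ there. So we can apply Step 2 with the sign $-$ to $(f+\chi G+g_+,\pi_+)$, with amplitude $A_-$ and frequency $N_-$. Set
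\[
g=\chi G+g_++g_-,\qquad\pi=\pi_++\pi_-.
\]
In the last term of \eqref{LG} write $\delta_{u_+}-\delta_{u_-}=(\delta_{u_+}-\delta_0)-(\delta_{u_-}-\delta_0)$. Together with \eqref{sheet} this gives
\[
\|\D(f+g,\pi)-Lf+\sigma\Gamma\|\leq(1-\chi)\sigma\|\Gamma\|+C\sum_\pm a\bigl(|\chi\theta+Y_\pm-Y_\pm^2|+\kappa|Y_\pm|\bigr)+o(1).
\]

Where $A_\pm=1$, the bracket is a periodic function of $N_\pm\phi_\pm$ with mean at most $C\kappa\theta$, by \eqref{profile}. Everywhere it is bounded by $\theta+3|H(N_\pm\phi_\pm)|$, which has mean at most $C\theta$. If $a\neq0$ and $A_\pm\neq1$, then either $X\notin Q'$ or $\Xi(N_+\phi_+)\neq1$. The latter set has density at most $3\theta\leq\kappa$. Now (i) follows from \eqref{thetaa} and from (C2), applied first in $N_-$ and then in $N_+$.

In the same way, \eqref{gradpi} gives the first bound in (ii), and $\int_{Q_t}|g|\leq C\theta|Q_t|+o(1)$. Clearly $\pi=o(1)$.

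Finally, up to a negligible field,
\[
g=\sum_\pm(\theta A_++Y_\pm)\delta_{u_\pm}-(Y_++Y_-)\delta_0.
\]
Here $Y_\pm\geq-\theta A_+$. Also $Y_++Y_-\leq1-\kappa$, because the two functions $A_\pm P(N_\pm\phi_\pm)$ have disjoint supports. This is (iii).
\end{proof}

\subsection{Proof of Proposition \ref{p:step}}\label{s:step}

Let $0<\kappa<\frac1{10}$. We prove the assertion with $K\kappa$ in place of $\eps$, where $K$ denotes constants that depend on $f,p,U,M$ but not on $\kappa$.

\step{Step 1. Regularising in $\xi$.}
Choose a cell $U'\Subset U$ with $\mm(U\setminus U')\leq\kappa$, and $\chi\in C_c^\infty(U;[0,1])$ equal to one on $U'$. Let $\rho_h$ be a standard mollifier in $\xi$, and put
\[
g=\chi(f*\rho_h-f),\qquad f_1=f+g^\sharp.
\]
Writing $\D=\D(f,p)$, we have
\[
\D(f+g,p)=(1-\chi)\D+\chi\,\D*\rho_h+\chi\sum_i\partial_if*(\xi_i\rho_h)+(L\chi)(f*\rho_h-f).
\]
The last two terms have norm $O(h)$, and $z(g)=O(h)$ in $C^1$. So for small $h$ the pair $(f_1,p)$ is a subsolution with bound $M$, with $\|\D(f_1,p)\|\leq\|\D\|+O(h)$ and $[f_1-f]=O(h)$. On $U'$ the field $f_1$ is a smooth function of $(X,\xi)$.

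\step{Step 2. Making the pressure locally affine.}
Write $p=\partial_1\Pi$ with $\Pi$ smooth. Consider those cubes of a lattice of mesh $\ell$ which are compactly contained in $U'$. In each of them let $Z=\chi_\ell(\Pi-\Pi_2)$. Here $\Pi_2$ is the second-order Taylor polynomial of $\Pi$ in $X$ at the centre, and $\chi_\ell$ is a rescaled cutoff equal to one on the concentric cube of side $(1-\kappa)\ell$. Then $\nabla_X^iZ=O(\ell^{3-i})$. With $v=\langle f_1,\xi\rangle$, put
\[
p_2=p-\partial_1Z,\qquad f_2=f_1+\psi\bigl[(0,\ 0,\ \partial_1Z\,I_d,\ v\,\partial_1Z-\tfrac d2\partial_tZ\,e_1)\bigr].
\]
The equations \eqref{moments} are preserved, and the changes are $O(\ell)$ in $C^1$. For small $h$ and $\ell$, the pair $(f_2,p_2)$ is thus a subsolution with bound $M$, and
\[
\|\D(f_2,p_2)\|\leq\|\D\|+\kappa,\qquad[f_2-f]+\|p_2-p\|_{C^1}\leq\kappa.
\]
On each inner cube $p_2$ is affine. By (C1) and (C2), the complement in $U$ of the inner cubes has $\mm\leq K\kappa$.

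\step{Step 3. Freezing the coefficients.}
Choose $M'\in[3,M)$ such that on $\overline U$ the support of $f_2$ lies in a compact subset of $B=B_{M'}$. Fill the inner cubes, up to a set with $\mm\leq\kappa$, by finitely many small disjoint cubes $Q$. We work in each $Q$ separately. Let $X_0$ be its centre, and pass to the frame which agrees with the original one at the time of $X_0$ and in which $\nabla p_2=0$. The defect is then $Lf_2$.

By uniform continuity, the following hold if the cubes are small enough.
\begin{itemize}
\item On $Q$, velocities in the two frames differ by less than $\min(\frac12,M-M')$. In particular $f_2$ is bounded below on $B_{1/2}$ in the new frame.
\item The conservative function $D=Lf_2(X_0)\in C_c^\infty(B)$ satisfies $\|Lf_2-D\|\leq\kappa$ on $Q$.
\item There is a density $\mu\geq0$ on $B$, independent of $X$ and of mass $\vartheta\geq1-\frac\kappa4$, such that $\mu\leq(1-\frac\kappa8)f_2$ on $Q$.
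\end{itemize}
From now on $o(1)$ denotes quantities which can be made arbitrarily small once all earlier choices are fixed.

\step{Step 4. Discretising.}
Apply Lemma \ref{l:decomp} to $D$, obtaining $\sigma_i$ and $\Gamma_i$ for $i\leq n_0$. Choose a cell $Q'\Subset Q$ with $\mm(Q\setminus Q')=o(1)$, and $\chi\in C_c^\infty(Q;[0,1])$ equal to one on $Q'$. Then choose a measure $\mu'=\sum_{i\leq n}\theta_i\delta_{\xi_i}$ on $B$, with positive weights and mass $\vartheta$, such that $\|\mu'-\mu\|=o(1)$. Since the weights may be very small, we can require that $\xi_i$ is the centre of $\Gamma_i$ for $i\leq n_0$. Put
\[
f_3=f_2+\chi(\mu'-\mu)^\sharp,
\]
and let $\Sigma_i=\sigma_i\Gamma_i/\theta_i$ for $i\leq n_0$ and $\Sigma_i=0$ otherwise. Then $Lf_3$ is conservative and $\|Lf_3-Lf_2\|=o(1)$. On $Q'$ we have $\|Lf_3-\sum\theta_i\Sigma_i\|\leq2\kappa$.

\step{Step 5. Separating and colliding.}
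Apply Lemma \ref{l:sort} in $Q'$ with tolerance $o(1)$, and add the resulting field to $f_3$. Call the sum $f_4$. Let $E_i$ be the union of the cubes on which $\theta_i+\gamma_i\equiv\vartheta$. On $E_i$, up to a negligible field, $f_4=\vartheta\delta_{\xi_i}+f_2-\mu$. Hence
\[
|f_4-\delta_{\xi_i}|\leq\kappa,\qquad\|Lf_4-\vartheta\Sigma_i\|\leq3\kappa\qquad\text{on }E_i.
\]
The part of $Q$ outside the sets $E_i$ contributes $o(1)$ to $\int_{Q_t}\|Lf_4\|$. By Lemma \ref{l:sort} (ii),
\[
\vartheta|(E_i)_t|\leq\int_{Q'_t}(\theta_i+\gamma_i)\leq\theta_i|Q_t|+o(1),
\]
and therefore
\begin{equation}\label{cost}
\sum_{i\leq n_0}\frac{\vartheta\sigma_i}{\theta_i}\,s_i\,|(E_i)_t|\leq C\|D\||Q_t|+o(1).
\end{equation}
The small weights $\theta_i$ have cancelled from this bound.

In each cube of $E_i$ with $i\leq n_0$, apply Lemma \ref{l:coll} with $\Gamma=\Gamma_i$ and $\sigma=\vartheta\sigma_i/\theta_i$. Adding these perturbations to $f_4$ gives a pair $(f_5,\pi)$ with conservative defect. By \eqref{cost},
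\begin{equation}\label{final}
\begin{aligned}
\int_{Q_t}\|\D(f_5,\pi)\|&\leq K\kappa|Q_t|+o(1),\\
\int_{Q_t}|\nabla_X\pi|&\leq C\|D\||Q_t|+o(1).
\end{aligned}
\end{equation}
Moreover $\sup|\pi|=o(1)$ and $[f_5-f_2]=o(1)$, and
\begin{equation}\label{pure}
\sum_i\int_{(E_i)_t}|f_5-\delta_{\xi_i}|\leq\kappa|Q_t|+o(1).
\end{equation}

\step{Step 6. Restoring positivity.}
We have $f_2-\chi\mu\geq\frac\kappa8f_2$, $\theta_i+\gamma_i\geq0$ and $\vartheta\geq1-\kappa$. So Lemma \ref{l:sort} (ii) and Lemma \ref{l:coll} (iii) give
\[
f_5\geq\tfrac\kappa8f_2-\Lambda,
\]
where $\Lambda\geq0$ is a field on $B$ with $|\Lambda|+\|\nabla_X\Lambda\|=o(1)$. Outside $\supp\chi$ we have $f_5=f_2$. Take $\chi'\in C_c^\infty(Q;[0,1])$ equal to one on $\supp\chi$, and set $f'=f_5+\chi'\Lambda^\sharp$. Then
\[
f'\geq\tfrac\kappa8f_2-\chi'\psi[z(\Lambda)]\geq\tfrac\kappa{16}f_2,
\]
because $f_2$ is bounded below on $B_{1/2}$. The defect remains conservative, and its norm changes by at most $o(1)(1+|\nabla\pi|)$. Hence \eqref{final} and \eqref{pure} also hold for $f'$.

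Return to the original frame and put $p'=p_2+\pi$. Doing this in every $Q$, we obtain a subsolution with bound $M$. Outside the cubes $Q$, on a set with $\mm\leq K\kappa$, its defect and variance are bounded by $K$. On $E_i$ we have $\var f'\leq C|f'-\delta_{\xi_i}|$. Finally, $\|D\|\leq\|\D(f,p)\|+2\kappa$ on $Q$. Summing \eqref{final} and \eqref{pure} over the cubes completes the proof. \qed

\subsection{Proof of the Main Results}\label{s:end}

\subsubsection{Approximation of Weak Solutions}

\begin{prop}\label{p:dense}
Let $v\in C([0,T];L^2_w)$ be a weak solution, and let $\mathcal E=\sup_t\frac12\|v(t)\|_{L^2}^2$. There are renormalised solutions $v_n$ on $\R^d\times[0,T]$, with constant energies tending to $\mathcal E$, such that $v_n\to v$ in $L^2_{loc}(\R^d\times[0,T])$ and $v_n(0)\rightharpoonup v(0)$ in $L^2$. Each $v_n$ shares its initial datum and its energy with infinitely many other renormalised solutions.
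\end{prop}

\begin{proof}
\textbf{Step 1. Mollifying.}
For $\tau<1$ close to $1$, the field $\tau v(x,\tau t+\frac{1-\tau}2T)$ is a weak solution on a larger time interval. Let $w$ and $S_0$ be the space-time mollifications of this field and of its tensor square. They are defined on $\R^d\times J$, where $J$ is a compact interval containing $[0,T]$ in its interior. We have
\[
S_0\geq w\otimes w,\qquad\tfrac12\int\tr S_0\,dx\leq\mathcal E,\qquad\partial_tw+\dv S_0+\nabla p_0=0,
\]
with $p_0=(-\Delta)^{-1}\dv\dv S_0$. The functions $w$, $S_0$, $p_0$ and all their derivatives are bounded and belong to $L^\infty_tL^2_x$.

Take $\tau$ close to $1$, and then a small mollification scale. This makes $w-v$ small in $L^2(\R^d\times(0,T))$ and $\tr S_0-|w|^2$ small in $L^1(\R^d\times(0,T))$. It also makes $w(0)$ weakly close to $v(0)$.

There is a smooth, bounded, integrable function $\mathcal N(x)>0$ with $\frac12\tr S_0+p_0^2\leq\mathcal N$ on $\R^d\times J$. Indeed, $\tr S_0$ is bounded by a multiple of the spatial mollification of $\int_0^T|v|^2dt$, and $p_0^2$ is bounded by a multiple of $\int_J(p_0^2+(\partial_tp_0)^2)\,dt$. We add a Gaussian to these.

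\step{Step 2. Balancing the energy.}
Let $n$ be large. Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to one on $B_{2n}$, and a nonnegative $b\in C_c^\infty(\R^d\setminus B_{2n})$ with $\int b=1$. For small $\eps>0$ put
\[
e=\tfrac12\chi\tr S_0+(1-\chi+\eps)\mathcal N+\Bigl(\mathcal E-\tfrac12\int\chi\tr S_0\,dx\Bigr)b.
\]
Then $\int e\,dx$ is constant in time, and it is close to $\mathcal E$ if $n$ is large and $\eps$ is small. The function $\partial_te$ has compact support in $x$ and mean zero. So $\partial_te=-\dv q$ for a smooth, compactly supported $q$. Define
\[
r=\tfrac2d\bigl(e-\tfrac12\tr S_0\bigr)\geq\tfrac2d\eps\mathcal N,\qquad S=S_0+rI_d,\qquad p=p_0-r,\qquad m=q-pw.
\]
Then $\frac12\tr S=e$, and $(w,S,m,p)$ solves \eqref{moments}.

\step{Step 3. Realising the moments.}
Let $R=S-w\otimes w\geq rI_d$ and $\varphi=m-ew-Rw$. The quantities $|q|$, $|p_0w|$, $e$ and $|R|$ are bounded by a multiple of $\mathcal N$, and $w$ is bounded. Hence $\varphi/r$ is bounded. For a large constant $\varrho\geq1+\sup|w|$ put $\theta=r/\varrho^2\leq\frac12$ and $y=\varphi/(r\varrho)$. Let $\zeta_1,\dots,\zeta_d$ be the columns of the square root of the positive definite matrix $\frac d{1-\theta}(R-\frac r{d+2}I_d)$. By \eqref{gamma}, the probability measure
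\[
\theta\,\gamma_{\varrho,y}+\frac{1-\theta}{2d}\sum_{i=1}^d(\delta_{\zeta_i}+\delta_{-\zeta_i})
\]
has moments $(1,0,R,\varphi)$. Its translate $f$ by $w$ has moments $(1,w,S,m)$. Therefore $(f,p)$ is a subsolution with some bound $M$.

\step{Step 4. Conclusion.}
Take a fine lattice of cubes. In each cube whose closure meets $\R^d\times[0,T]$, apply Proposition \ref{p:exact}, with tolerances that have a small sum. We obtain a renormalised solution $v_n\in C([0,T];L^2_{loc})$. Its energy equals the constant $\int e\,dx$ at every time, so $v_n\in C([0,T];L^2)$.

Since $[\delta_{v_n}-f]$ is as small as we please, $v_n(0)$ is weakly close to $w(0)$. Testing with a cutoff of $|\xi-w|^2$, we also see that, up to an arbitrarily small error,
\[
\int_0^T\!\!\int_{B_n}|v_n-w|^2\leq\int_0^T\!\!\int_{B_{2n}}\tr R=\int_0^T\!\!\int_{B_{2n}}\bigl(\tr S_0-|w|^2+2\eps\mathcal N\bigr).
\]
The right-hand side is small. A diagonal choice of the parameters gives the required sequence.

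For the last assertion, fix one lattice cube inside $\R^d\times(0,T)$. Let the tolerance in this cube tend to zero, and leave the other cubes unchanged. The resulting solutions generate $f$ in this cube, and $f$ is not a Dirac mass. Hence infinitely many of them are distinct.
\end{proof}

\subsubsection{Proof of Theorems \ref{t:main} and \ref{t:adm} and of Corollary \ref{c:wild}}

Renormalised solutions are weak solutions, so one implication of Theorem \ref{t:main} is contained in Theorem \ref{t:SW}. For the other, let $(v^n)$ be the sequence from Theorem \ref{t:SW}. Proposition \ref{p:dense} gives renormalised solutions $v_n$, with constant and uniformly bounded energies, such that $\|v_n-v^n\|_{L^2(B_n\times(0,T))}\leq\frac1n$. They generate the same Young measure.

In the admissible case, the number $\mathcal E$ belonging to $v^n$ is $\frac12\|v^n(0)\|_{L^2}^2$. The approximating initial data in Proposition \ref{p:dense} then converge to $v^n(0)$ weakly and with convergent norms, and hence strongly. So we can arrange $v_n(0)\to v_0$ in $L^2$. Passing to a subsequence gives Theorem \ref{t:adm}.

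Every solenoidal $v_0\in L^2$ has an admissible measure-valued solution. Corollary \ref{c:wild} therefore follows from this argument and the last assertion of Proposition \ref{p:dense}. \qed

\subsubsection{Proof of Theorem \ref{t:kin}}

Renormalised solutions satisfy \eqref{moments} and \eqref{kinetic}. The former passes to the limit when $p_n\to p$ uniformly, and the latter when $\nabla p_n\to\nabla p$ in $L^1$. This proves that the equations are necessary in both parts.

Conversely, assume \eqref{moments}. Cover a neighbourhood of $\overline{\Omega'}$ by finitely many closed lattice cubes contained in an open set $\Omega''\Subset\Omega$. Let a subscript $h$ denote mollification in $X$ with a kernel $\rho_h$. As $p$ is continuous, the commutator $c_h=(pv)_h-p_hv_h$ tends to zero uniformly on $\Omega''$. Put $\kappa=h+\sup_{\Omega''}|c_h|$ and
\[
f=(1-\kappa)\nu_h+\kappa\gamma_{\varrho,y},\qquad\tilde p=(1-\kappa)p_h,\qquad\varrho^3y=(1-\kappa)\Bigl(\frac{c_h}\kappa+p_hv_h\Bigr).
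\]
Here $\varrho$ is large and independent of $h$. By \eqref{gamma}, the energy flux of $(f,\tilde p)$ is $(1-\kappa)(m+pv)_h$. It follows that $(f,\tilde p)$ satisfies \eqref{moments}, and is a subsolution with a bound $M$ independent of $h$. Apply Proposition \ref{p:exact} in each cube with $\eps=h$, and let $h\to0$. This proves a).

Now let $p$ be locally Lipschitz and assume \eqref{kinetic}, which implies \eqref{moments}. By Proposition \ref{p:exact} c), it suffices to show that $\|\D(f,\tilde p)\|\to0$ in $L^1(\Omega'')$. In this case $\kappa\leq Kh$, with $K$ independent of $h$, and so
\[
\|\D(f,\tilde p)\|\leq\|\D(\nu_h,p_h)\|+K\bigl(h+|\nabla_Xc_h|+h|\nabla_Xv_h|\bigr).
\]
By \eqref{kinetic}, $\D(\nu_h,p_h)=\dv_\xi\bigl((\nabla p\,\nu)_h-\nabla p_h\,\nu_h\bigr)$. The norm of this at $X$ is at most
\[
\int\rho_h(X-X')\,|\nabla p(X')-\nabla p_h(X)|\,dX',
\]
which tends to zero in $L^1(\Omega'')$. Since $p$ is Lipschitz, the linear maps $v\mapsto\nabla_Xc_h$ and $v\mapsto h\nabla_Xv_h$ are bounded from $L^1$ of a slightly larger set to $L^1(\Omega'')$, uniformly in $h$. They tend to zero for smooth $v$, and hence for every $v$. This proves b). \qed

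\end{document}
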